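\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\dbar}{\bar\partial}
\newcommand{\sm}{\setminus}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title[$L^3$ Castelnuovo--de Franchis]
{$L^3$ Castelnuovo--de Franchis, the cup product lemma, and fibrations determined by a single form}
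\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\omega_1,\omega_2$ be linearly independent closed holomorphic $1$-forms with $\omega_1\wedge\omega_2\equiv0$ on a connected complete K\"ahler manifold $X$ with bounded geometry. Napier and Ramachandran proved that the forms come from a proper holomorphic mapping onto a Riemann surface if $\omega_1$ is in $L^2$. We show that $L^3$ suffices. We also show that in the $L^2$ case no second form is needed unless $X$ is compact or has exactly two ends, and that a single closed form in $L^4$ is enough on an infinite Galois covering of a compact K\"ahler manifold. The exponents $3$, $2$, and $4$ are all best possible. The cup product lemma is extended to an optimal range of exponents, and the Bochner--Hartogs dichotomy is extended to parabolic manifolds.
\end{abstract}

\maketitle

\section*{Introduction}

The theorem of Castelnuovo and de~Franchis says that two linearly independent closed holomorphic $1$-forms $\omega_1,\omega_2$ with vanishing wedge product on a connected compact complex manifold are pulled back from a curve. On a noncompact manifold the quotient $f=\omega_1/\omega_2$ is still a holomorphic mapping to $\PP^1$. The problem is then to decide whether its \emph{levels}, the connected components of its fibers, are compact.

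A Hermitian manifold $(X,g)$ of dimension $n$ has \emph{bounded geometry of order $k$} if every point is the center of a holomorphic coordinate unit ball in which $g$ is comparable to the Euclidean metric and has bounded derivatives up to order $k$, with constants independent of the point. When no order is mentioned, $k=0$. We call a holomorphic $1$-form $\omega$ on $X$ \emph{fibered} if $\omega=\Phi^*\theta$, where $\Phi\colon X\to S$ is a surjective proper holomorphic mapping to a Riemann surface, $\Phi_*\ol_X=\ol_S$, and $\theta$ is a holomorphic $1$-form on $S$.

Gromov \cite{Gr1}, \cite{Gr2} found that on a complete K\"ahler manifold with bounded geometry the levels are compact if both forms are in $L^2$ and have exact real parts (see also \cite{ABR}, \cite{NR1}, and \cite[Chapter~4]{ABCKT}). The strongest version known to us is that of Napier and Ramachandran \cite[Theorem~0.1]{NR2}, who require only that $\omega_1$ be in $L^2$. The exponent $2$ comes from the coarea formula, which turns $\int|\omega_1|^2$ into an average of the volumes of the levels. Our first result is that the critical exponent is nevertheless~$3$.

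\begin{thm}[$L^3$ Castelnuovo--de Franchis theorem]\label{main}
Let $X$ be a connected complete K\"ahler manifold with bounded geometry. Suppose that $\omega_1$ and $\omega_2$ are linearly independent closed holomorphic $1$-forms with $\omega_1\wedge\omega_2\equiv0$ and that $\omega_1\in L^p$ for some $p\in(0,3]$. Then $\omega_1$ and $\omega_2$ are fibered, by the same mapping. In place of $\omega_1\in L^p$, it is enough that $\omega_1$ be bounded and satisfy
\[
\vol\{|\omega_1|>\delta\}=o(\delta^{-3})\qquad\text{as }\delta\to0.\tag{$*$}
\]
\end{thm}

The proof rests on the solutions $w$ of the equation $\Delta w=|\omega_1|^2(w-\vartheta)$, where $\vartheta$ is a cutoff function. The K\"ahler condition forces $w$ to be almost constant along the levels, and a noncompact level would force it to vary. The same functions improve Gromov's \emph{cup product lemma}, the usual source of the relation $\omega_1\wedge\omega_2\equiv0$.

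\begin{thm}\label{cup}
Let $\omega_1\in L^p$ and $\omega_2\in L^q$ be closed holomorphic $1$-forms on a connected complete K\"ahler manifold, with $\omega_2$ bounded and $\real\omega_2$ exact. If $2\le p\le q\le\infty$ and
\[
\frac3p+\frac1q\ge1,
\]
then $\omega_1\wedge\omega_2\equiv0$.
\end{thm}

The case $(p,q)=(2,\infty)$ is \cite[Theorem~0.2]{NR2}. Extensions in a different direction, to plurisubharmonic functions, appear in \cite[Section~5]{NR2} and \cite{NR4}.

Next we ask whether the second form is needed at all. A nonzero $L^2$ holomorphic $1$-form is known to be fibered if it is exact \cite[Corollary~1.2]{NR2}, a primitive then supplying the second form. The following theorem needs no assumption on the periods.

\begin{thm}\label{single}
Let $X$ be a connected noncompact complete K\"ahler manifold with bounded geometry and let $\omega\not\equiv0$ be an $L^2$ holomorphic $1$-form on $X$. Then at least one of the following holds:
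\begin{enumerate}
\item[(a)] $\omega$ is fibered;
\item[(b)] $X$ has exactly two ends, and $\omega$ is a constant multiple of $\partial\rho$ for a proper pluriharmonic function $\rho\colon X\to(0,1)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{BH}
Let $X$ be a connected noncompact complete K\"ahler manifold with bounded geometry of order $2$ and exactly one end. Then either $H^1_c(X,\ol)=0$ or $X$ admits a proper holomorphic mapping onto a Riemann surface.
\end{cor}

For $X$ hyperbolic (that is, admitting a positive Green's function), Corollary~\ref{BH} is the main theorem of \cite{NR3}. With a cocompact group of symmetries, one can both omit the second form and raise the exponent. For $L^2$ forms with exact real part, the next statement goes back to \cite{Gr1} and \cite{ABR}.

\begin{thm}\label{galois}
Let $X$ be a connected infinite Galois covering of a compact K\"ahler manifold, with the lifted metric. Then every nonzero closed holomorphic $1$-form on $X$ which is in $L^p$ for some $p\in(0,4]$ is fibered.
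\end{thm}

None of these ranges can be enlarged.

\begin{thm}\label{sharp}
The following hold, even among manifolds with bounded geometry of all orders.
\begin{enumerate}
\item[(a)] Theorem~\ref{main} fails for every $p>3$. It also fails if $o(\delta^{-3})$ is replaced by $O(\delta^{-3})$ in $(*)$.
\item[(b)] Theorem~\ref{cup} fails whenever $2\le p\le q\le\infty$ and $3/p+1/q<1$.
\item[(c)] Theorem~\ref{single} fails for closed forms in $L^p$, for every $p>2$. Moreover, its second alternative cannot be omitted.
\item[(d)] Theorem~\ref{galois} fails for every $p>4$.
\end{enumerate}
\end{thm}

Theorems~\ref{main}, \ref{cup}, and \ref{single} are proved in Sections~\ref{s1}, \ref{s2}, and \ref{s3}, respectively. Corollary~\ref{BH} and Theorem~\ref{galois} are derived in Section~\ref{s4}, and the examples for Theorem~\ref{sharp} are constructed in Section~\ref{s5}.

\section{Proof of the $L^3$ Castelnuovo--de Franchis theorem}\label{s1}

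In Sections~\ref{s1}--\ref{s4}, $X$ is a connected complete K\"ahler manifold of dimension $n$, with K\"ahler form $\eta$ and volume form $dV=\eta^n/n!$. The positive results are trivial for $n=1$, so we assume that $n\ge2$. Unmarked integrals are over $X$ with respect to $dV$, and $|A|$ denotes the Lebesgue measure of a subset $A$ of $\R$ or $\C$.

We write $\LL u=i\partial\dbar u$ and $\Delta u=\tr\LL u$. Thus $\Delta$ is a positive multiple of the Laplace--Beltrami operator. For real $(1,1)$-forms $\alpha$ and $\beta$ we have
\begin{equation}\label{Q}
\alpha\wedge\beta\wedge\frac{\eta^{n-2}}{(n-2)!}=Q(\alpha,\beta)\,dV,
\qquad Q(\alpha,\beta)=\tr\alpha\,\tr\beta-\langle\alpha,\beta\rangle.
\end{equation}
In particular, $Q(\beta,\beta)\le(\tr\beta)^2$, and $Q(i\sigma\wedge\bar\sigma,i\tau\wedge\bar\tau)=|\sigma\wedge\tau|^2$ for $(1,0)$-forms $\sigma,\tau$. Given a closed holomorphic $1$-form $\omega$, we set
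\[
T=i\omega\wedge\bar\omega,\qquad e=\tr T=|\omega|^2.
\]
The form $T$ is closed and nonnegative, and $Q(T,T)=0$.

The first lemma is a standard use of Gaffney's cutoff functions \cite{Ga} (cf.~\cite{Gr2}, \cite{Li}).

\begin{lem}\label{stokes}
Let $u$ be a smooth real function with $du\in L^2$ and $\Delta u\in L^2$, and let $\alpha$ be a smooth closed nonnegative $(1,1)$-form in $L^2$.
\begin{enumerate}
\item[(a)] We have $\|\LL u\|_2=\|\Delta u\|_2$ and $\int Q(\LL u,\LL u)=\int Q(\LL u,\alpha)=0$.
\item[(b)] If $\chi\colon\R\to\R$ is smooth and nondecreasing and $\chi(u)$ is bounded, then
\[
\int\chi'(u)\,Q(i\partial u\wedge\dbar u,\alpha)=-\int\chi(u)\,Q(\LL u,\alpha).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Choose compactly supported Lipschitz functions $\tau_r\ge0$ which increase to $1$ as $r\to\infty$ and satisfy $|d\tau_r|\le C/r$. Since $\LL u=d(i\dbar u)$, Stokes' theorem gives
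\[
\left|\,\|\tau_r\Delta u\|_2^2-\|\tau_r\LL u\|_2^2\,\right|
=\left|\int\tau_r^2\,Q(\LL u,\LL u)\right|\le\frac Cr\|du\|_2\|\tau_r\LL u\|_2.
\]
Hence $\|\tau_r\LL u\|_2$ stays bounded, and in the limit $\|\LL u\|_2=\|\Delta u\|_2$ and $\int Q(\LL u,\LL u)=0$. The form $\xi=\chi(u)\,i\dbar u\wedge\alpha\wedge\eta^{n-2}$ is in $L^1$, so $\int\tau_r\,d\xi\to0$. This gives (b), by monotone convergence on the left and dominated convergence on the right. Taking $\chi\equiv1$ completes the proof of (a).
\end{proof}

The next lemma is the central estimate. It does not require bounded geometry.

\begin{lem}\label{cutoff}
Let $\omega\not\equiv0$ be a closed holomorphic $1$-form in $L^4$. For all small $\delta>0$ there are smooth functions $w_\delta\colon X\to(0,1]$, nondecreasing as $\delta$ decreases, such that
\begin{enumerate}
\item[(i)] $|\Delta w_\delta|\le e$ and $\|\LL w_\delta\|_2\le\|e\|_2$;
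\item[(ii)] $\displaystyle\int w_\delta^2|\omega|^2\le\int_{\{|\omega|>\delta\}}|\omega|^2$;
\item[(iii)] $\displaystyle2\int|\partial w_\delta\wedge\omega|^2\le\int_{\{|\omega|<2\delta\}}|\omega|^4$.
\end{enumerate}
As $\delta\to0$, they converge in $C^1_{\rm loc}$ to a function $w_0$ with $\partial w_0\wedge\omega\equiv0$.
\end{lem}

\begin{proof}
Fix a smooth nondecreasing function $\vartheta_0$ which is $0$ on $(-\infty,1]$ and $1$ on $[4,\infty)$, and put $\vartheta=\vartheta_0(e/\delta^2)$. Then $\int\vartheta^2e\le\int_{\{|\omega|>\delta\}}e<\infty$. On each member of an exhaustion of $X$ by smooth relatively compact domains, solve
\[
\Delta w=e(w-\vartheta)
\]
with zero boundary values. By the maximum principle, the solutions lie between $0$ and $1$ and increase both with the domain and with $\vartheta$. Integration by parts gives $\int(|\partial w|^2+ew^2)=\int\vartheta ew$, and so, by the Schwarz inequality,
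\[
\int(|\partial w|^2+ew^2)\le\int\vartheta^2e.
\]
The limit $w=w_\delta$ is a smooth solution on $X$ which satisfies the same inequality. By the strong maximum principle it is positive once $\delta$ is so small that $\vartheta\not\equiv0$. This proves (ii), and (i) follows from the equation and Lemma~\ref{stokes}(a).

Now consider the form $\beta=\LL w+(1-w)T$, whose trace is $(1-\vartheta)e$. Lemma~\ref{stokes}, with $\chi(s)=s-1$, gives
\[
\int Q(\beta,\beta)=2\int(1-w)\,Q(\LL w,T)=2\int|\partial w\wedge\omega|^2.
\]
Since $Q(\beta,\beta)\le(1-\vartheta)^2e^2$, we obtain (iii). The last assertion follows from monotonicity, (i), interior elliptic estimates, and (iii).
\end{proof}

The levels may have arbitrarily thin necks, so no uniform Poincar\'e inequality is available on them. The following lemma takes its place. Here $B(r)$ is the ball of radius $r$ about $0$ in $\C^n$, and the metric is Euclidean.

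\begin{lem}\label{slice}
Let $F$ be a closed complex submanifold of pure codimension $1$ in $B(3)$. Let $H$ be a real pluriharmonic function and $w$ a continuous real function on $B(3)$ with $|w-H|\le\epsilon$. Then
\[
|w(F\cap B(1))|\le C_n\int_F\bigl(|d(H|_F)|+\epsilon\bigr)\,dV_F.
\]
\end{lem}

\begin{proof}
Let $x\in F\cap B(2)$ and $\Sigma=F\cap\{H=H(x)\}$. We claim that the Hausdorff measure $\HH^{2n-3}(\Sigma)$ is at least a constant $c_n>0$.

First we show that $\Sigma_r=\Sigma\cap\partial B(x;r)$, for $0<r<1$, meets every complex affine $2$-plane $P$ through $x$. Otherwise $K=\Sigma\cap P\cap B(x;r)$ is compact and nonempty. Write $H=\real G$ with $G$ holomorphic and let $y$ be a maximum point of $\imag G$ on $K$. Let $A$ be an irreducible component of $F\cap P\cap B(x;r)$ through $y$; it has positive dimension. If $G|_A$ is nonconstant, then it is an open mapping, contrary to the choice of $y$. If it is constant, then $A\subset K$ is a compact analytic subset of a ball, which is also impossible.

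Thus the image of $\Sigma_r$ under projection from $x$ to $\PP^{n-1}$ meets every projective line. For the invariant probability measure on lines, those which meet a given set of diameter $d$ have measure at most $Cd^{2n-4}$. Indeed, by invariance, this is the volume estimate for the $d$-neighborhood of a fixed line. The projection is uniformly Lipschitz for $1/2\le r<1$, so $\HH^{2n-4}(\Sigma_r)\ge c_n'>0$ for these $r$. (If $n=2$, this just says that $\Sigma_r\ne\emptyset$.) Eilenberg's inequality \cite[2.10.25]{Fe}, applied to the distance from $x$, proves the claim.

By the claim and the coarea formula,
\[
c_n|H(F\cap B(2))|\le\int_F|d(H|_F)|\,dV_F.
\]
By Lelong's lower bound for the volume of an analytic set \cite[15.3]{Ch}, the number $N$ of components of $F\cap B(2)$ which meet $B(1)$ is at most $C_n\vol(F)$. The function $H$ maps each of them onto an interval, and $w(F\cap B(1))$ lies within distance $\epsilon$ of the union of these intervals. Hence $|w(F\cap B(1))|\le|H(F\cap B(2))|+2N\epsilon$.
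\end{proof}

For the rest of this section, $X$ has bounded geometry. Rescale the charts so that they are defined on $B(5)$, and take those centered at the points of a maximal $r_0$-separated set, with $r_0$ small. Writing $rB_j$ for the image of $B(r)$ in the $j$th chart, we get a locally finite covering $\{B_j\}$ of $X$ such that the sets $5B_j$ have bounded overlap. For a holomorphic $1$-form $\omega$ and $0<p<\infty$, the mean value inequality gives
\begin{equation}\label{sum}
\sum_j\sup_{4B_j}|\omega|^p\le C_p\int|\omega|^p.
\end{equation}
So a holomorphic $1$-form in $L^p$ is bounded, tends to $0$ at infinity, and lies in $L^{p'}$ for every $p'\ge p$. If $p\le3$, it therefore satisfies $(*)$. Lelong's bound shows that a noncompact closed analytic hypersurface in $X$ has infinite volume.

By a \emph{first integral} of a closed holomorphic $1$-form $\omega\not\equiv0$ we mean a nonconstant meromorphic function $f$ on $X$ with $df\wedge\omega\equiv0$. If $\omega'$ is a closed holomorphic $1$-form with $\omega'\wedge\omega\equiv0$, then $\omega'/\omega$ is a constant or a first integral. A first integral is a holomorphic mapping to $\PP^1$. For at a point of indeterminacy $x$, the fibers of $f$ over regular values would give infinitely many distinct hypersurface germs contained in $\{h=h(x)\}$, where $h$ is a local primitive of $\omega$.

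Given a first integral $f$, choose a relatively compact coordinate polydisk $U=D\times D'$, with $D\subset\C$, on which $f$ is the first coordinate and $|\omega/df|$ is bounded above and away from $0$. Since $\omega$ is closed, $\omega=k(f)\,df$ on $U$ for a holomorphic function $k$ on $D$. By the identity theorem, this equation holds on the component $\Omega$ of $f^{-1}(D)$ containing $U$. For $t\in D$, let $F_t=\Omega\cap f^{-1}(t)$, and let $L_t\subset F_t$ be the level containing $\{t\}\times D'$. For almost every $t$, the set $F_t$ is smooth and $\omega$ has no zeros on it. The coarea formula gives, for Borel functions $\vphi\ge0$,
\begin{equation}\label{coarea}
\int_D\left[\int_{F_t}\vphi\,dV_{F_t}\right]dA(t)\le C\int\vphi\,|\omega|^2.
\end{equation}

We will use the following known fact (see \cite{Gr2}, \cite{ABR}). It is the part of the proof of \cite[Theorem~0.1]{NR2} which follows the construction of one compact level, and it involves no integrability assumption; see also the remark closing Section~3 of \cite{NR3}.

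\begin{prop}\label{onelevel}
Let $X$ be a connected complete K\"ahler manifold with bounded geometry and let $f\colon X\to\PP^1$ be a nonconstant holomorphic mapping with a compact level. Then the levels of $f$ are the fibers of a surjective proper holomorphic mapping $\Phi$ onto a Riemann surface $S$ with $\Phi_*\ol_X=\ol_S$. Every closed holomorphic $1$-form $\omega$ with $df\wedge\omega\equiv0$ is the pull-back of a holomorphic $1$-form on $S$.
\end{prop}

Theorem~\ref{main} is obtained by applying Proposition~\ref{onelevel} and the next theorem to $f=\omega_2/\omega_1$.

\begin{thm}\label{integral}
Let $X$ be a connected complete K\"ahler manifold with bounded geometry and let $\omega\not\equiv0$ be a bounded closed holomorphic $1$-form satisfying $(*)$. If $\omega$ has a first integral $f$, then $f$ has a compact level. In particular, $\omega$ is fibered.
\end{thm}

\begin{proof}
Integrating the distribution function of $|\omega|$, we get
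\[
\int_{\{|\omega|>\delta\}}|\omega|^2=o(\delta^{-1}),\qquad
\int_{\{|\omega|<2\delta\}}|\omega|^4=o(\delta).
\]
Hence $\omega\in L^4$, and by the Schwarz inequality the functions of Lemma~\ref{cutoff} satisfy
\begin{equation}\label{small}
\int w_\delta\,|\omega|\,|\partial w_\delta\wedge\omega|\to0\qquad\text{as }\delta\to0.
\end{equation}
By monotonicity, there is an $a>0$ such that $w_\delta\ge a$ on $U$ for all small $\delta$. Put $e_j=\sup_{4B_j}e$, so that $\sum e_j^2<\infty$ by \eqref{sum}. We write $w=w_\delta$. The constants below do not depend on $\delta$, on $j$, or on the index $j_0$ to be chosen.

We need two local estimates. In the charts, $\Delta$ is a uniformly elliptic operator in divergence form (up to a factor bounded above and below), and $|\Delta w|\le e_j$ on $4B_j$. Moser's estimates \cite[Theorems~8.17 and~8.18]{GT} give the first:
\begin{equation}\label{harnack}
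\sup_{3B_j}w\le C_0\Bigl(\inf_{3B_j}w+e_j\Bigr).
\end{equation}
For the second, use the $L^2$ Poincar\'e lemma to solve $d\gamma=\LL w$ on $4B_j$ with $\gamma$ real, and then H\"ormander's theorem \cite{Ho} to solve $\dbar\psi=\gamma^{0,1}$. The function $r_j=2\imag\psi$ satisfies $\LL r_j=\LL w$ and $\|r_j\|_{L^2(4B_j)}\le C\|\LL w\|_{L^2(4B_j)}$. Thus $H_j=w-r_j$ is pluriharmonic. As $|\Delta r_j|\le e_j$, the estimates of Moser and Caccioppoli give
\begin{equation}\label{rest}
\sup_{3B_j}|r_j|+\|dr_j\|_{L^2(3B_j)}\le C\bigl(\|\LL w\|_{L^2(4B_j)}+e_j\bigr).
\end{equation}

Suppose now that no level of $f$ is compact. For almost every $t\in D$, the level $L_t$ is smooth and has infinite volume, while $\int_{L_t}w^2<\infty$ by \eqref{coarea} and Lemma~\ref{cutoff}(ii). Hence $\inf_{L_t}w=0$. Since $L_t$ is connected and meets $U$, it follows that
\[
w(L_t)\supset[a/2,a].
\]
We will show that the image cannot be this large.

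Fix $j_0$ so large that $C_0e_j\le a/4$ for $j>j_0$. Let $K=\bigcup_{j\le j_0}\overline{B_j}$, and let $J$ be the set of $j>j_0$ with $\sup_{B_j}w\ge a/2$. By \eqref{harnack}, $w\ge a/(4C_0)$ on $3B_j$ for $j\in J$. The interval $[a/2,a]$ is covered by $w(L_t\cap K)$ and the sets $w(L_t\cap B_j)$ with $j\in J$. The function $w_0$ is constant on $L_t$, so $|w(L_t\cap K)|\le2\sup_K|w-w_0|$. The norm of $d(w|_{F_t})$ is a constant multiple of $|\partial w\wedge\omega|/|\omega|$. Lemma~\ref{slice} therefore gives, for almost every $t\in D$,
\[
\frac a2\le2\sup_K|w-w_0|
+C\sum_{j\in J}\int_{F_t\cap3B_j}\left(\frac{|\partial w\wedge\omega|}{|\omega|}+|dr_j|+\sup_{3B_j}|r_j|\right)dV_{F_t}.
\]
Average over $D$ and apply \eqref{coarea}, \eqref{rest}, the lower bound for $w$, and bounded overlap. We get
\[
\frac a2\le2\sup_K|w-w_0|+\frac Ca\int w\,|\omega|\,|\partial w\wedge\omega|
+C\sum_{j>j_0}e_j\bigl(\|\LL w\|_{L^2(4B_j)}+e_j\bigr).
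\]
By Lemma~\ref{cutoff}(i) and the Schwarz inequality, the last term is at most $C(\sum_{j>j_0}e_j^2)^{1/2}$. The first two terms tend to $0$ with $\delta$, by Lemma~\ref{cutoff} and \eqref{small}. Letting $\delta\to0$ and then $j_0\to\infty$, we obtain $a\le0$, a contradiction.
\end{proof}

\section{Proof of the cup product lemma}\label{s2}

Bounded geometry is not assumed in this section.

\begin{proof}[Proof of Theorem~\ref{cup}]
Put $\omega=\omega_1$, which we may assume to be nonzero, and write $\omega_2=2\partial\rho$ with $\rho$ real and pluriharmonic.

We first reduce to the case in which $\omega$ is bounded. The complete K\"ahler form $\eta+T$ has volume form $(1+e)\,dV$, and with respect to it $\omega$ has squared norm $e/(1+e)$. Since $p\ge2$, the form $\omega$ remains in $L^p$. The norm of $\omega_2$ does not increase, and for $q<\infty$ we have
\[
\int|\omega_2|^q(1+e)\le2\int|\omega_2|^q+\sup|\omega_2|^q\int_{\{e>1\}}e^{p/2}<\infty.
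\]
So both forms may be taken to be bounded. The hypotheses give $p\le4$. Replacing $q$ by $\max(q,4)$ and then increasing $p$, we may assume that
\[
3\le p\le4\le q\le\infty,\qquad 3/p+1/q=1.
\]

Let $w=w_\delta$ be given by Lemma~\ref{cutoff}. The form $w^2\arctan(\rho)\,i\dbar\rho\wedge T\wedge\eta^{n-2}$ and its differential are in $L^1$, so the integral of the differential vanishes \cite{Ga}. With $1/s=1/2-1/q$, this gives
\begin{equation}\label{cupest}
\int\frac{w^2|\partial\rho\wedge\omega|^2}{1+\rho^2}
\le\pi\int w\,|\partial w\wedge\omega|\,|\partial\rho\wedge\omega|
\le\pi\,\|\partial w\wedge\omega\|_2\,\|\partial\rho\|_q\,\|w\omega\|_s.
\end{equation}
We have $2\le s\le p$ because $q\ge4$. By Lemma~\ref{cutoff},
\begin{align*}
\|w\omega\|_s^s&\le\int_{\{|\omega|>\delta\}}|\omega|^s+\delta^{s-2}\int w^2|\omega|^2\le2\delta^{s-p}\|\omega\|_p^p,\\
\|\partial w\wedge\omega\|_2^2&\le(2\delta)^{4-p}\int_{\{|\omega|<2\delta\}}|\omega|^p=o(\delta^{4-p}).
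\end{align*}
Since $(1-p/s)+(2-p/2)=3-p+p/q=0$, the right-hand side of \eqref{cupest} tends to $0$ with $\delta$. But $w_\delta$ is positive and does not decrease as $\delta\to0$. Hence $\partial\rho\wedge\omega\equiv0$.
\end{proof}

At the endpoint $p=q=4$, exactness may be replaced by infinite volume. This is a consequence of the $L^2$ Hodge index theorem (see Dingoyan \cite[Lemma~3.1.1]{Di}). We give a proof in order to introduce two constructions needed in Section~\ref{s3}.

First, put $\E(u,\vphi)=\real\int\langle\partial u,\partial\vphi\rangle$. Let $\phi\in C_c^\infty(X)$ be real with $\int\phi=0$. By the Poincar\'e inequality on a relatively compact domain, $\vphi\mapsto\int\phi\vphi$ is continuous on the Hilbert space of real functions of finite energy modulo constants. So there is a smooth real function $v$ with $dv\in L^2$ and
\begin{equation}\label{pot}
\E(v,\vphi)=\int\phi\vphi\qquad\text{for all real }\vphi\text{ with }d\vphi\in L^2.
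\end{equation}
We call $v$ a \emph{potential} of $\phi$. It satisfies $\Delta v=-\phi$.

Second, if an open set $E$ has infinite volume, then there are nonnegative functions $\sigma_k\in C_c^\infty(E)$ with $\int\sigma_k=1$ and $\|\sigma_k\|_2\to0$ whose supports leave every compact subset of $X$. We call $\{\sigma_k\}$ a \emph{spreading sequence} in $E$.

\begin{lem}\label{cup4}
If $X$ has infinite volume and $\omega_1,\omega_2$ are closed holomorphic $1$-forms in $L^4$, then $\omega_1\wedge\omega_2\equiv0$.
\end{lem}

\begin{proof}
Let $\alpha=i\omega_1\wedge\bar\omega_1+i\omega_2\wedge\bar\omega_2\in L^2$. If $v$ is a potential of $\phi$, then Lemma~\ref{stokes}(a) gives
\[
2\int|\omega_1\wedge\omega_2|^2=\int Q(\alpha,\alpha)=\int Q(\alpha+\LL v,\alpha+\LL v)\le\|\tr\alpha-\phi\|_2^2.
\]
The existence of a spreading sequence shows that the functions $\phi\in C_c^\infty(X)$ with $\int\phi=0$ are dense in $L^2$. So the right-hand side can be made arbitrarily small.
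\end{proof}

\section{Castelnuovo--de Franchis for a single form}\label{s3}

We will try to produce a first integral by solving $\LL v=-T$ with $v$ constant along the leaves of $\omega$. Dingoyan \cite{Di} solves the corresponding equation for a compact divisor of self-intersection zero by means of the Laplace equation and the Hodge index theorem. The lemma below combines that idea with the truncation method of Boccardo and Gallou\"et \cite{BG}.

\begin{lem}\label{limit}
Let $\omega$ be a closed holomorphic $1$-form in $L^4$ and let $a\in\{0,1\}$. Let $\phi_k\in C_c^\infty(X)$ be real functions such that $\int\phi_k=0$, $\sup_k\|\phi_k\|_1<\infty$, and $\|\phi_k-ae\|_2\to0$. Assume that on each compact set $\phi_k=ae$ for large $k$. Then a subsequence of suitably normalized potentials $v_k$ of $\phi_k$ converges in $C^\infty_{\rm loc}$ to a function $v$ with
\[
\LL v=-aT\qquad\text{and}\qquad\partial v\wedge\omega\equiv0.
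\]
\end{lem}

\begin{proof}
Let $\psi(s)=\int_0^s(1+t^2)^{-3/8}dt$ and $\chi(s)=\int_0^s(1+t^2)^{-3/4}dt$. Then $\chi$ is bounded, $\chi'=(\psi')^2$, and $|\psi(s)|$ grows like $|s|^{1/4}$. Add a constant to $v_k$ so that $\psi(v_k)$ has mean zero on a fixed ball. By \eqref{pot},
\[
\int|\partial\psi(v_k)|^2=\int\phi_k\,\chi(v_k)\le C.
\]
The Poincar\'e inequality now bounds $|v_k|^{1/2}$ in $L^1_{\rm loc}$. The local maximum principle \cite[Theorem~9.20]{GT}, which holds for every positive exponent, then bounds $v_k$ on compact sets. Elliptic estimates give a subsequence converging in $C^\infty_{\rm loc}$.

Put $\beta_k=\LL v_k+aT$. Lemma~\ref{stokes}(a) gives $\int Q(\beta_k,\beta_k)=0$, so that $\|\beta_k\|_2=\|ae-\phi_k\|_2\to0$. Since $Q(T,T)=0$, Lemma~\ref{stokes}(b) gives
\[
\int\chi'(v_k)\,|\partial v_k\wedge\omega|^2=-\int\chi(v_k)\,Q(\beta_k,T)\to0.
\]
Both equations for $v$ follow.
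\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
The form $\omega$ is closed \cite{Ga}. By \eqref{sum}, it is bounded, lies in $L^4$, and satisfies $(*)$. The manifold $X$ has infinite volume. Assume that $\omega$ is not fibered. By Theorem~\ref{integral}, it has no first integral. In particular, $\omega$ is not exact, and
\begin{equation}\label{multiple}
\omega'\text{ closed and holomorphic},\quad\omega'\wedge\omega\equiv0\quad\Longrightarrow\quad\omega'\in\C\omega.
\end{equation}

\emph{Step 1: a constant multiple of $\omega$ has exact real part.} Choose $\tau_k\in C_c^\infty(X)$ with $0\le\tau_k\le1$ and $\tau_k=1$ on any given compact set for large $k$, and a spreading sequence $\{\sigma_k\}$ in $X$. Because $e\in L^1$, Lemma~\ref{limit} applies to $\phi_k=\tau_ke-(\int\tau_ke)\sigma_k$. We get $v$ with $\LL v=-T$ and $\partial v\wedge\omega\equiv0$.

On a ball where $\omega=dh$, the function $v+|h|^2$ is pluriharmonic. Hence $\partial v+\bar h\omega$ is a closed holomorphic $1$-form, equal to $F\omega$ for a meromorphic function $F$. Differentiating twice, we get $dF=f\omega$ with $f$ meromorphic and $df\wedge\omega\equiv0$. A different choice of $h$ changes $F$ by a constant, so $f$ is defined on all of $X$. It must therefore be a constant $c$, and then $F$ is holomorphic. The smooth function $A=F-\bar h$ is globally defined, since $A\omega=\partial v$, and
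\[
dA=c\omega-\bar\omega.
\]
As $d(\bar cA+\bar A)=(|c|^2-1)\omega$ and $\omega$ is not exact, we have $c=\lambda^2$ with $|\lambda|=1$. Then $\bar\lambda\,dA=2i\imag(\lambda\omega)$. After multiplying $\omega$ by a constant, we may thus assume that $\omega=\partial\rho$, where $\rho$ is a real pluriharmonic function of finite energy. Let $I$ be the open interval $\rho(X)$.

\emph{Step 2: the $L^2$ harmonic $1$-forms.} The $(1,0)$-part of a real $L^2$ harmonic $1$-form is closed and holomorphic and lies in $L^4$. By Lemma~\ref{cup4} and \eqref{multiple}, the space of such real forms is spanned by $d\rho$ and $\imag\omega$, which are pointwise orthogonal. Suppose $\gamma$ is a smooth closed real $L^2$ form which is at each point a multiple of $d\rho$. The de Rham--Kodaira decomposition then gives $b\in\R$ and real $\vphi_k\in C_c^\infty(X)$ with
\begin{equation}\label{decomp}
d\vphi_k\to\gamma-b\,d\rho\qquad\text{in }L^2.
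\end{equation}
In particular, $\gamma$ is exact, by the Poincar\'e inequality.

\emph{Step 3: for almost every $t\in I$, all components of $\rho^{-1}(t)$ are compact.} Apply \eqref{decomp} to $\gamma=d\arctan\rho$. Put $\Theta(t)=\arctan t-bt$ and $g_k=\Theta(\rho)-\vphi_k$, so that $\|dg_k\|_2\to0$. Let $m_{jk}$ be the mean of $g_k$ on $B_j$. If $B_j$ meets $B_l$, then $2B_j\cap2B_l$ contains a metric ball of fixed radius, and the Poincar\'e inequality gives
\[
|m_{jk}-m_{lk}|\le C\bigl(\|dg_k\|_{L^2(2B_j)}+\|dg_k\|_{L^2(2B_l)}\bigr).
\]
Let $S_k(t)$ be the sum of $\|dg_k\|_{L^2(2B_j)}$ over all $j$ with $t\in\rho(B_j)$. By \eqref{sum},
\[
\int_\R S_k(t)\,dt=\sum_j|\rho(B_j)|\,\|dg_k\|_{L^2(2B_j)}\le C\|\omega\|_2\|dg_k\|_2\to0.
\]
After passing to a subsequence, $S_k(t)\to0$ for almost every $t$.

Fix such a $t$, and suppose that a noncompact component of $\rho^{-1}(t)$ meets $B_j$. Then $B_j$ is joined to arbitrarily distant balls $B_l$ by chains of distinct balls which all meet this component. For fixed $k$, the means $m_{lk}$ on these distant balls tend to $\Theta(t)$, since $\vphi_k$ has compact support and $d\rho\to0$ at infinity. Hence $|m_{jk}-\Theta(t)|\le CS_k(t)$, and so $\Theta(t)=\lim_km_{jk}$. The function $\Theta$ takes each value at most three times. Thus at most three such $t$ occur for each $j$, and the assertion follows.

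\emph{Step 4: $X$ does not contain three disjoint open sets with compact boundary and noncompact closure.} (Compare the three ends theorem \cite[Theorem~3.4]{NR1}.) Suppose $E_1,E_2,E_3$ are such sets. Each $E_l$ has infinite volume and so carries a spreading sequence $\{\sigma_k^l\}$. Let $\chi_l$ be a smooth function equal to the characteristic function of $E_l$ off a compact set. For $l=1,2$, apply Lemma~\ref{limit} with $a=0$ to $\sigma_k^l-\sigma_k^3$. We get pluriharmonic functions $v^l$ with $\partial v^l\in\C\omega$, by \eqref{multiple}. Since $d\chi_m$ has compact support, \eqref{pot} gives $\E(v^l,\chi_m)=\delta_{lm}$ for $l,m=1,2$. Hence $dv^1$ and $dv^2$ are linearly independent over $\R$, and they span the same space as $\real\omega$ and $\imag\omega$. This makes $\omega$ exact, a contradiction.

\emph{Step 5: $\rho\colon X\to I$ is proper.} Let $I_0$ be the set of regular values $t\in I$ for which all components of $\rho^{-1}(t)$ are compact. It is dense in $I$. Let $N$ be such a component. It has a collar $N\times(t-\epsilon,t+\epsilon)$ on which $\rho$ is the projection. Take a nonnegative bump function $\psi$ supported in this interval. The form $\psi(\rho)\,d\rho$ on the collar, extended by zero, is exact by Step~2. So no loop crosses $N$ transversally exactly once, and $N$ separates $X$.

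If $\rho^{-1}(t)$ had two components, they would cut $X$ into three domains with compact boundary on which $\rho=t$. By the maximum principle none of these domains is relatively compact, contrary to Step~4. Thus $\rho^{-1}(t)$ is compact for $t\in I_0$. For $t_1<t_2$ in $I_0$, the maximum principle shows that $\{\rho<t_1\}$ and $\{\rho>t_2\}$ are not relatively compact. By Step~4, the set $\{t_1<\rho<t_2\}$ is relatively compact. Hence $\rho$ is proper as a map to $I$, and $X$ has exactly two ends.

Finally, the integral of $|d\rho|$ over a regular fiber is a positive constant, by the divergence theorem. The energy of $\rho$ is $|I|$ times this constant, so $I$ is bounded. An affine change of $\rho$ makes $I=(0,1)$.
\end{proof}

\section{Applications to the Bochner--Hartogs dichotomy and to coverings}\label{s4}

We will use the following consequence of \cite[Corollary~6.2 and Lemma~3.7]{NR2}. If a connected complete K\"ahler manifold with bounded geometry of order $2$ has an end carrying a nonconstant holomorphic function of finite energy, then the manifold admits a proper holomorphic mapping onto a Riemann surface.

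\begin{proof}[Proof of Corollary~\ref{BH}]
Assume that $X$ admits no such mapping. By Theorem~\ref{single}, it has no nonzero $L^2$ holomorphic $1$-forms, and hence no nonzero $L^2$ harmonic $(0,1)$-forms. A smooth compactly supported $\dbar$-closed $(0,1)$-form $\alpha$ is therefore the $L^2$ limit of $\dbar\vphi_k$ for some $\vphi_k\in C_c^\infty(X)$. Since $\|\partial\vphi\|_2=\|\dbar\vphi\|_2$ for $\vphi\in C_c^\infty(X)$, the sequence $d\vphi_k$ converges in $L^2$ as well. Its limit is $d\beta$, where $\beta$ is a smooth function of finite energy with $\dbar\beta=\alpha$.

Choose a compact set $K$ containing the support of $\alpha$ such that $X\sm K$ is connected. On this end $\beta$ is holomorphic, so it equals a constant $c$ by the fact just quoted. Thus $\beta-c$ has compact support, and $H^1_c(X,\ol)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{galois}]
Let $\Gamma$ be the covering group and $\omega$ the form, which is bounded and in $L^4$ by \eqref{sum}. By Lemma~\ref{cup4}, for each $\gamma\in\Gamma$ we have $\gamma^*\omega=f_\gamma\omega$ with $f_\gamma$ meromorphic and $df_\gamma\wedge\omega\equiv0$. If every $f_\gamma$ were constant, comparison of $L^4$ norms would give $|f_\gamma|=1$. Then $|\omega|$ would be $\Gamma$-invariant, which is impossible as $\Gamma$ is infinite. So $\omega$ has a first integral $f$, and we form $U$, $D$, and $L_t$ as in Section~\ref{s1}.

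The sum $\sum_\gamma|\gamma^*\omega|^4$ is integrable over a fundamental domain, hence finite almost everywhere. On $\{\omega\ne0\}$, put
\[
\vphi=\frac{|\omega|^4}{\sum_\gamma|\gamma^*\omega|^4}=\Bigl(\sum_\gamma|f_\gamma|^4\Bigr)^{-1}.
\]
Almost everywhere we have $\vphi>0$ and $\sum_\gamma\vphi\circ\gamma=1$. Thus $\int\vphi=\vol(X/\Gamma)<\infty$. The second expression for $\vphi$ and Fubini's theorem on $U$ show that $\vphi$ is a positive constant on $L_t$ for almost every $t\in D$. By \eqref{coarea}, almost every $L_t$ has finite volume and is therefore compact. Proposition~\ref{onelevel} completes the proof.
\end{proof}

\section{Sharpness of the exponents}\label{s5}

Most of the examples come from one family of metrics. Let $\Lambda$ be a lattice in $\R^2$ and let
\[
X=\{(z_1,z_2)\in\C^2\mid|\real z_1|<1\}/i\Lambda.
\]
This surface is diffeomorphic to $\R^2\times(\mathbb S^1)^2$ and has one end. Write $x=\real z_1$ and $s=\real z_2$. For parameters $m>1$ and $b\ge1$, put
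\[
\lambda=1-x^2,\quad\sigma=2-x^2,\quad R=(s^2+\lambda^{-2b})^{1/2},\quad\kappa=(s^2+\lambda^{-2b-2})^{1/2},
\]
so that $1\le R\le\kappa$ and $1<\sigma\le2$. Finally, put
\[
\vphi=R^m\sigma^{1-m},\qquad\ell_1=R^{1-m/2}/\kappa,\qquad\ell_2=R^{1-m/2}.
\]
The symbol $\asymp$ denotes comparability, with constants depending only on $m$, $b$, and $\Lambda$.

\begin{lem}\label{family}
Assume that $m\ge2$, or that $\Lambda=\{(j+k\sqrt2,\,j-k\sqrt2)\mid j,k\in\Z\}$. Then $X$ is Stein, and $\LL\vphi$ is the K\"ahler form of a complete metric $g$ with bounded geometry of all orders. Moreover,
\begin{enumerate}
\item[(i)] $g\asymp\ell_1^{-2}|dz_1|^2+\ell_2^{-2}|dz_2|^2$;
\item[(ii)] $dz_1\in L^p$ if $pm>4m-2+2/b$;
\item[(iii)] $dz_2\in L^q$ if $q(m-2)>4m-2+2/b$.
\end{enumerate}
\end{lem}

\begin{proof}
The matrix of $\LL\vphi$ is one quarter of the real Hessian $D^2\vphi$ in the variables $(x,s)$. The function $R$ is convex, being the Euclidean norm of $(s,\lambda^{-b})$ with $\lambda^{-b}$ positive and convex. We compute
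\[
D^2\vphi=R^{m-2}\sigma^{1-m}\left[m(m-1)\Bigl(dR-\frac R\sigma\,d\sigma\Bigr)^2+mR\,D^2R+\frac{2(m-1)}\sigma R^2dx^2\right].
\]
Since $|d\sigma/\sigma|\le2|dx|$, the bracket is comparable to
\[
dR^2+R\,D^2R+R^2dx^2=\tfrac12D^2(R^2)+R^2dx^2\asymp ds^2+\kappa^2dx^2,
\]
where we have used $(\lambda^{-2b})''\asymp\lambda^{-2b-2}$. This proves (i). In particular, $\vphi$ is a strictly plurisubharmonic exhaustion function, and $X$ is Stein.

Fix a point $z^0$ and mark values at that point with a superscript $0$. For a small constant $c>0$, consider the mapping
\[
\Psi(\zeta)=z^0+c(\ell_1^0\zeta_1,\ell_2^0\zeta_2),\qquad|\zeta|<1.
\]
We have $\ell_1\le\kappa^{-1/2}\le\lambda$ and $\ell_2\le R$. So $\Psi$ maps into $X$, and on its image $\lambda$, $R$, and $\kappa$ are comparable to their values at $z^0$. By (i), $\Psi^*g$ is uniformly comparable to the Euclidean metric.

If $m\ge2$, then $\ell_1,\ell_2\le1$, and $\Psi$ is injective for small $c$. If $1<m<2$, then $\ell_1\ell_2\le R^{1-m}\le1$. Every nonzero element $(a_1,a_2)$ of the specified lattice has $|a_1a_2|\ge1$, so $\Psi$ is again injective, provided $c\le1/2$.

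To bound derivatives, let $\epsilon=(R^0)^{-m/2}\le1$. Then $\ell_2^0=\epsilon R^0$ and $\ell_1^0=\epsilon R^0/\kappa^0\le\min(\epsilon,\lambda^0)$. We claim that, in the coordinates $\zeta$, the functions $\sigma$ and $(R/R^0)^2$ have first derivatives $O(\epsilon)$ and derivatives $O(\epsilon^2)$ of each higher order. This is clear for $\sigma$ and $(s/R^0)^2$. The $j$th derivative of $\lambda^{-2b}/(R^0)^2$ is bounded by a constant times $(\lambda^0)^{-2b-j}(\ell_1^0)^j/(R^0)^2$. As $\lambda^{-b}\le R$ and $\lambda^{-b-1}\le\kappa$, this quantity is at most $\epsilon$ for $j=1$ and at most $\epsilon^2$ for $j\ge2$, which proves the claim. Both functions are comparable to $1$. By the chain rule, the derivatives of each order $\ge2$ of
\[
\vphi=\epsilon^{-2}(R/R^0)^m\sigma^{1-m}
\]
are bounded independently of $z^0$. Thus $g$ has bounded geometry of all orders. The charts also show that all metric balls of some fixed radius are relatively compact, so $g$ is complete.

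Finally, the volume form is comparable to $R^{2m-4}\kappa^2$ times Lebesgue measure. On $\{N\le R\le2N\}$, where $N\ge1$, we have $|s|\le2N$ and $\lambda\ge(2N)^{-1/b}$. Hence
\[
\vol\{N\le R\le2N\}\le CN^{2m-4}\cdot N\cdot(N^2+N^{2+1/b})\le CN^{2m-1+1/b}.
\]
Since $|dz_1|\le CR^{-m/2}$ and $|dz_2|\le CR^{1-m/2}$, summation over $N=1,2,4,\dots$ gives (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
A Stein surface contains no compact curves, and so admits no proper holomorphic mapping onto a Riemann surface.

(a) Take $m=2$, $b=1$, and $\Lambda=(2\pi\Z)^2$. The forms $\omega_j=d\exp(jz_1)$, $j=1,2$, are linearly independent, have zero wedge product, and satisfy $|\omega_j|\asymp1/\kappa\le1$. The volume density is comparable to $\kappa^2$, and $\{\kappa<N\}\subset\{|s|<N\}$. Hence $\vol\{\kappa<N\}=O(N^3)$. Thus $\vol\{|\omega_j|>\delta\}=O(\delta^{-3})$, and both forms are in $L^p$ for every $p>3$.

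(b) Take $\omega_j=dz_j$. These forms have exact real parts and nonzero wedge product, and they are bounded for $m\ge2$. If $q=\infty$, then $p>3$ and the metric in (a) will do. If $q<\infty$, then $4/q\le3/p+1/q<1$, so we may choose $y$ with
\[
1/q<y<\min(1/4,\,1-3/p).
\]
Define $m>2$ by $y=(m-2)/(4m-2)$. Then $m/(4m-2)=(1-y)/3>1/p$. For large $b$, Lemma~\ref{family} gives $dz_1\in L^p$ and $dz_2\in L^q$.

(c) Given $p>2$, choose $m\in(1,2)$ with $4-2/m<p$, take $b$ large, and use the lattice specified in Lemma~\ref{family}. Then $dz_1$ is a closed holomorphic $1$-form in $L^p$ on a Stein surface with one end. Neither alternative of Theorem~\ref{single} holds.

For the second assertion we use a domain in Cousin's example \cite{Co}. Give $\{0<\real z_1<1\}\times\C$ the product of the Poincar\'e and Euclidean metrics, and divide by the group of translations generated by $(i,0)$, $(i\sqrt2,1)$, and $(i\sqrt3,i)$. The quotient is complete and has bounded geometry of all orders. The form $dz_1$ is in $L^2$, because $|dz_1|^2dV$ is a constant multiple of Lebesgue measure. Its leaves are copies of $\C$, so it is not fibered.

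(d) The unit ball in $\C^2$ with the Bergman metric is the universal covering of a compact K\"ahler surface \cite{Bo}. There $|dz_1|^2\le C(1-|z|^2)$, and the volume density is a constant multiple of $(1-|z|^2)^{-3}$. Hence $dz_1\in L^p$ for every $p>4$.
\end{proof}

\begin{rmk}
Taking products with $\PP^{n-2}$ gives the corresponding examples in every dimension $n\ge2$.
\end{rmk}

\end{document}
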